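# Cartesian closed varieties with many sorts: collapses, toposes and étendues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner has shown that a non-degenerate single-sorted cartesian closed variety is the two-valued collapse of the topos of sheaves on a matched pair of algebras, and that it is a topos precisely when the associated ample category is minimal. We extend these results to all many-sorted varieties, and beyond varieties altogether. The locally presentable, Barr-exact, cartesian closed categories turn out to be exactly the collapses of Grothendieck toposes along frame homomorphisms, with the topos and the homomorphism uniquely determined. From this we classify the many-sorted cartesian closed varieties, and decide which are toposes and which are locally cartesian closed. We also determine which matched pairs give rise to étendues, answering a question of Garner.

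## 1. Introduction

The single-sorted varieties which are cartesian closed are by now well understood. Johnstone [J2] proved that each non-degenerate one is the *two-valued collapse* of an essentially unique topos, that is, the full subcategory of objects whose support is $0$ or $1$. Garner [G1] classified these varieties by *Grothendieck matched pairs* $[B_{\mathcal J}|M]$, consisting of a Boolean algebra and a monoid acting on one another. In [G2] he identified matched pairs with Boolean restriction monoids and so, by way of [CG], with ample topological or localic categories. He went on to describe Johnstone's topos as a topos of sheaves on $[B_{\mathcal J}|M]$, to prove that the variety is a topos exactly when the ample category is minimal, and to characterise when that category is a groupoid. These ideas have since been developed by Kudryavtseva [Ku], Lawson [L], and Garner, Renata and Wu [GRW]. Wherever these classifications concern varieties, they assume a single sort.

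This assumption matters. Consider the theory of *lenses*, which has sorts $X,V$, operations $g\colon X\to V$ and $p\colon V\times X\to X$, and axioms
$$g(p(v,x))=v,\qquad p(g(x),x)=x,\qquad p(v,p(w,x))=p(v,x).\tag{1.1}$$
Its variety is cartesian closed, but is neither a topos nor a two-valued collapse (Section 8). Moreover, there is no unary operation from $V$ to $X$, so the decomposition into hyperaffine and unary operations on which [G1] rests is unavailable for $p$.

What is missing is a frame of permitted supports. Write $\mathcal O(\mathcal E)$ for the subobjects of $1$ in a topos $\mathcal E$. Given a frame homomorphism $\varphi\colon L\to\mathcal O(\mathcal E)$, we define the *collapse* $\mathcal E_\varphi$ to be the full subcategory of $L\times\mathcal E$ on the pairs $(u,X)$ for which $X$ has support $\varphi(u)$. Our first main result (Theorem 4.6) makes no assumption on sorts, or even on projective objects.

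**Theorem.** *A category is locally presentable, exact and cartesian closed if and only if it is equivalent to a collapse $\mathcal E_\varphi$ of a Grothendieck topos. The category determines $\mathcal E$, $L$ and $\varphi$.*

In particular, this describes all the categories obtained on weakening Giraud's requirement that coproducts be disjoint and universal to the requirement that products distribute over them. For varieties it yields the following (Theorem 5.4, which also identifies the finitary ones).

**Theorem.** *The cartesian closed many-sorted varieties are, up to equivalence, the frames together with the collapses of the toposes $[B_{\mathcal J}|M]\text{-Shv}$. The latter are specified by an ample localic category and a homomorphism from a frame $L$ to its frame of open sieves. The single-sorted case is that in which $|L|\leqslant 2$.*

With several sorts, minimality is neither necessary nor sufficient for the variety to be a topos. The criterion of [G2, Theorem 4.7] becomes a special case of our next result (Theorems 6.1 and 6.2).

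**Theorem.** *The collapse $\mathcal E_\varphi$ is balanced exactly when $\varphi$ is injective, locally cartesian closed exactly when $\varphi$ is a closed quotient, and a topos exactly when $\varphi$ is invertible. For a variety, injectivity and surjectivity of $\varphi$ are each equivalent to an explicit condition on operations.*

Finally, [G2, Remark 5.4] observes that the sheaves on a groupoidal matched pair form an étendue, and leaves open the problem of finding all matched pairs whose sheaves do so. We solve it in Theorem 7.2.

**Theorem.** *The topos $[B_{\mathcal J}|M]\text{-Shv}$ is an étendue if and only if each $m\in M$ admits a partition $\{b_i\}\in\mathcal J$ such that $nm\equiv_c pm$ and $c\leqslant n^*b_i\wedge p^*b_i$ together imply $n\equiv_c p$.*

The same argument shows that being groupoidal, which [G2, Theorem 5.3] expresses through a forgetful functor, depends only on the variety as an abstract category.

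Two pieces of earlier work are especially close to our first theorem. The reconstruction of a topos from its *two-valued* collapse, also for categories more general than varieties, is [J2, Theorem 6.1]. Cockett and Lack [CL1, CL2] construct the extensive completion of a distributive category, and use it to embed that category fully in the product of an extensive category and a preorder. Our category $\mathcal V^\sharp$ below plays the role of their completion. What we add is that exactness passes to it, and that for regular categories the embedding, taken with the poset of supports as its preorder, has an image which can be described exactly. Recognition criteria of a different kind, in terms of projective or finitely presentable objects, appear in [R] and [CPR]. The link between étendues and locally monic maps is due to Kock and Moerdijk [KM].

## 2. Background

### 2.1. Exact categories and varieties

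Categories are locally small, and we assume the axiom of choice. A category is *regular* if it has finite limits and pullback-stable (regular epi, mono) factorisations. It is *exact* if, in addition, every equivalence relation is a kernel pair. In a regular category, pullback along a regular epimorphism reflects isomorphisms.

The *support* $\sigma X$ is the image of $X\to1$, and lies in the poset $\mathcal O(\mathcal E)$ of subobjects of $1$. We have $\sigma(X\times Y)=\sigma X\wedge\sigma Y$, and $\sigma$ sends colimits to joins. An object is *well-supported* if its support is $1$, and *projective* if every regular epimorphism onto it splits. A *strong generator* is a set of objects whose representable functors jointly reflect isomorphisms. In a regular category with coproducts, this means that every object is a regular quotient of a coproduct of them.

Write $\underline I$ for the coproduct of $I$ copies of $1$, and $2=1+1$, with injections $\top,\bot$. A category with finite limits and small coproducts is *extensive* if its coproducts are disjoint and pullback-stable. Equivalently, the coproduct functor $\mathcal E^I\to\mathcal E/\underline I$ is an equivalence for each set $I$ (cf. [CLW]). A *summand* is a subobject given by a coproduct injection. *Giraud's theorem* states that the Grothendieck toposes are the exact extensive categories with a strong generator [J3, §C2.2].

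An *$S$-sorted variety* is a category monadic over $\mathrm{Set}^S$. It is *finitary* if the monad preserves filtered colimits. We use the standard recognition theorem (see [V] and [AR, Chapter 3]): for objects $(F_s)_{s\in S}$ of $\mathcal V$, the functor $(\mathcal V(F_s,-))_s$ is monadic if and only if $\mathcal V$ is exact, has small coproducts, and has the $F_s$ as a strong generator of projectives. The finitary case is that in which each $F_s$ is finitely presentable. An *operation* of sort $s$, in variables of sorts $t_i$, is a map $F_s\to\sum_iF_{t_i}$.

### 2.2. Matched pairs

A Grothendieck matched pair $[B_{\mathcal J}|M]$ consists of a non-degenerate Boolean algebra $B$, a set $\mathcal J$ of partitions of $1$, a monoid $M$, an action $m^*b$ of $M$ on $B$, and equivalence relations $\equiv_b$ on $M$, subject to the axioms in [G2, Definition 2.8]. We write $\mathcal J_b$ for the induced set of partitions of $b$. The results we need are the following.

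**(G1)** [G2, Propositions 2.10 and 2.11] The non-degenerate single-sorted cartesian closed varieties are the varieties $[B_{\mathcal J}|M]\text{-Set}$. If $F$ is free on one generator, then $B=\hom(F,2)$ and $M=\hom(F,F)$, where $mn$ means $m$ followed by $n$. Further, $m^*b=b\circ m$; the relation $\equiv_b$ is that of Section 4.1 below; and $\mathcal J$ consists of the partitions classified by maps $F\to\underline I$.

**(G2)** [G2, Propositions 4.3 and 4.5] There is a Grothendieck topos $[B_{\mathcal J}|M]\text{-Shv}$ whose two-valued collapse is equivalent to $[B_{\mathcal J}|M]\text{-Set}$. Its subobjects of $1$ are the $\mathcal J$-closed ideals of $B$ stable under every $m^*$. These are the *open sieves* of the classifying localic category [G2, proof of Theorem 4.7].

**(G3)** [G2, Theorem 5.3] The classifying category is a groupoid if and only if for each $m\in M$ there are $\{b_i\}\in\mathcal J$, $n_i\in M$ and $c_i\in B$ with $b_i\leqslant m^*c_i$, $mn_i\equiv_{b_i}1$ and $n_im\equiv_{c_i}1$.

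## 3. Collapses

**Definition 3.1** (Collapse). Let $\mathcal E$ be a regular category, $L$ a poset, and $\varphi\colon L\to\mathcal O(\mathcal E)$ a monotone map. The *collapse* $\mathcal E_\varphi$ is the full subcategory of $L\times\mathcal E$ on the pairs $(u,X)$ with $\sigma X=\varphi u$. We write $\pi\colon\mathcal E_\varphi\to\mathcal E$ for the projection.

When we speak of a collapse of a Grothendieck topos, it is understood that $L$ is a frame and $\varphi$ a frame homomorphism, with right adjoint $\varphi_*$. For non-degenerate $\mathcal E$, taking $L=\{0,1\}$ gives the two-valued collapse $\mathcal E_{\mathrm{tv}}$. For degenerate $\mathcal E$, the collapse is $L$ itself.

**Proposition 3.2.** *Let $\mathcal E_\varphi$ be a collapse of a Grothendieck topos.*

1. *$\mathcal E_\varphi$ is closed in $L\times\mathcal E$ under colimits and finite products, and is coreflective, with coreflection*
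$$R(u,X)=(t,\,X\times\varphi t)\quad\text{where}\quad t=u\wedge\varphi_*\sigma X.\tag{3.1}$$
2. *The functor $\pi$ preserves and reflects monomorphisms and jointly epimorphic families. A map $(u,X)\to(v,Y)$ is a regular epimorphism if and only if $u=v$ and $X\to Y$ is an epimorphism.*
3. *$\mathcal E_\varphi$ is locally presentable, exact and cartesian closed, and $u\mapsto(u,\varphi u)$ is an isomorphism $L\cong\mathcal O(\mathcal E_\varphi)$.*

*Proof.* (1) Closure follows from the properties of $\sigma$ and $\varphi$. The pair (3.1) lies in $\mathcal E_\varphi$ because $\varphi t\leqslant\sigma X$. If $(w,W)\in\mathcal E_\varphi$ maps to $(u,X)$, then $w\leqslant u$ and $\varphi w\leqslant\sigma X$. Hence $w\leqslant t$, and the map factors uniquely through (3.1).

(2) The functor $\pi$ is faithful and has right adjoint $R(1,-)$, which gives the claim on epimorphic families. Kernel pairs in $\mathcal E_\varphi$ are computed in $L\times\mathcal E$, since $X\times_YX$ has the same support as $X$. So are coequalisers, and the other claims follow.

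(3) Limits are obtained by applying $R$ to limits in $L\times\mathcal E$, and exponentials are given by $R(u\Rightarrow v,Y^X)$. Any map factors as $(u,X)\to(u,\mathrm{im})\to(v,Y)$. The pullback in $L\times\mathcal E$ of a regular epimorphism $(u,X)\to(u,Y)$ along $(w,Z)\to(u,Y)$ is $(w,X\times_YZ)\to(w,Z)$. This lies in $\mathcal E_\varphi$ and is a regular epimorphism there. So $\mathcal E_\varphi$ is regular.

If $(v,K)\rightrightarrows(u,X)$ is an equivalence relation, then reflexivity gives $v=u$, and shows that $K\times_XK$ has the same support as $X$. Thus $K$ is an equivalence relation in $\mathcal E$, and our relation is the kernel pair of $(u,X)\to(u,X/K)$. The description of $\mathcal O(\mathcal E_\varphi)$ follows from (2).

Finally, let $\mathcal G$ be a generating set for $\mathcal E$, and let $(u,X)\in\mathcal E_\varphi$. Choose one map $G\to X$ for each $G\in\mathcal G$ admitting one, and let $Y\to X$ be their copairing. Then $\sigma Y=\sigma X$, and $(u,X)$ is covered by $(u,Y)$ together with the objects $(u,G+Y)$, one for each map $G\to X$. Up to isomorphism, only a set of objects arises in this way. They form a strong generator, and each is presentable by (1). Hence $\mathcal E_\varphi$ is locally presentable [AR, Theorem 1.20]. ∎

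## 4. Recovering the topos

Up to and including Theorem 4.5, $\mathcal V$ denotes a regular category with small coproducts over which binary products distribute. These statements and proofs remain valid if all coproducts, including those in the definition of "extensive", are taken to be finite.

### 4.1. Conditionals

Given $p\colon Z\to\underline I$ and maps $f_i\colon Z\to X$, we write $p\langle f_i\rangle_i$ for the composite
$$Z\xrightarrow{(p,1)}\underline I\times Z\cong\textstyle\sum_{i\in I}Z\xrightarrow{[f_i]}X.$$
Clearly $h\circ p\langle f_i\rangle_i\circ k=(pk)\langle hf_ik\rangle_i$, and $p\langle f_i\rangle_i=f_j$ when $p$ is constant at $j$. For $a\colon Z\to2$ we write $a\langle f,g\rangle$, to be read as "if $a$ then $f$ else $g$". We denote a global element and the constant maps it induces by the same symbol.

Suppose an equation, built from composition, pairing and conditionals, involves a map $y\colon Z\to\sum_iY_i$. It is then the restriction along $(y,1)$ of an equation between maps out of $(\sum_iY_i)\times Z\cong\sum_i(Y_i\times Z)$. So it suffices to verify it when $y$ factors through an injection. We call this arguing *by cases* on $y$.

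By cases, $\mathcal V(Z,2)$ is a Boolean algebra, and Bergman's identities [B] hold:
$$a\langle f,f\rangle=f,\qquad a\langle a\langle f,g\rangle,h\rangle=a\langle f,h\rangle=a\langle f,a\langle g,h\rangle\rangle.$$
Write $f\equiv_ag$ if $a\langle f,g\rangle=g$. By these identities, this holds exactly when $a\langle f,h\rangle=a\langle g,h\rangle$ for all $h$. So $\equiv_a$ is an equivalence relation, and $f\equiv_ag$ implies $hfk\equiv_{ak}hgk$.

For $p\colon Z\to\underline I$, let $p_i\colon Z\to2$ be the composite of $p$ with the map $\underline I\to2$ that sends only $i$ to $\top$. Then
$$p\langle f_i\rangle_i\ \text{ is the unique } f\text{ with }f\equiv_{p_i}f_i\text{ for all }i.\tag{4.1}$$
It has this property by cases on $p$. Conversely, any such $f$ satisfies $f=p\langle p_i\langle f_i,f\rangle\rangle_i=p\langle f_i\rangle_i$, again by cases.

### 4.2. The category $\mathcal V^\sharp$

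An object $X$ of a topos can be recovered from the map $X+1\to1+1$, whose domain is always well-supported and so is visible in every collapse. This suggests the following definition.

**Definition 4.1.** Let $\mathcal V^\sharp$ be the full subcategory of $\mathcal V/2$ on those $a\colon A\to2$ whose fibre over $\bot$ is terminal. We write $*\colon1\to A$ for the inclusion of this fibre. Morphisms of $\mathcal V^\sharp$ necessarily preserve $*$.

**Lemma 4.2.**

1. *An object $(A,a)$ of $\mathcal V/2$ lies in $\mathcal V^\sharp$ if and only if there is $*\colon1\to A$ with $a*=\bot$ and*
$$a\langle1_A,*\rangle=1_A.\tag{4.2}$$
*Parallel morphisms $f,g$ of $\mathcal V^\sharp$ with domain $(A,a)$ are equal whenever $f\equiv_ag$.*
2. *$\mathcal V^\sharp$ is closed in $\mathcal V/2$ under finite limits and regular quotients. Hence it is regular, has the same regular epimorphisms as $\mathcal V$, and is exact if $\mathcal V$ is.*
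3. *$\mathcal V^\sharp$ is reflective in $\mathcal V/2$. If $(W,w)$ has a point $*$ over $\bot$, its reflection is the splitting of the idempotent $w\langle1_W,*\rangle$.*

*Proof.* (1) Let $(A,a)\in\mathcal V^\sharp$. The map $a\langle*,1\rangle$ lies over $a\langle\bot,a\rangle=\bot$, and so equals $*$. Thus $a\langle1,*\rangle=a\langle1,a\langle*,1\rangle\rangle=1$. Conversely, if (4.2) holds and $ax=\bot$, then $x=(ax)\langle x,*\rangle=*$. For the last claim, (4.2) gives $f=a\langle f,*\rangle=a\langle g,*\rangle=g$.

(2) Pullback along $\bot$ preserves finite limits and regular epimorphisms, and every regular quotient of $1$ is terminal.

(3) Put $e=w\langle1,*\rangle$. Then $we=w\langle w,\bot\rangle=w$, and so $ee=w\langle e,*\rangle=e$. Split $e$ as $sq$, with $q\colon W\to A$, and put $a=ws$, so that $aq=w$. If $ax=\bot$, then $sx=esx=*$, and so $x=q*$. Thus $(A,a)\in\mathcal V^\sharp$. Any $f\colon(W,w)\to(C,c)$ with codomain in $\mathcal V^\sharp$ satisfies $fe=(cf)\langle f,*\rangle=f$ by (4.2), and so factors uniquely through $q$.

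A general $(W,w)$ has the same maps to objects of $\mathcal V^\sharp$ as does $(W+1,[w,\bot])$, to which this construction applies. ∎

For $X\in\mathcal V$, let $\iota$ and $*$ be the injections of $X+1$, and let $d=[\top,\bot]\colon X+1\to2$. By cases, $\Delta X=(X+1,d)$ satisfies (4.2). Writing $\Gamma(A,a)$ for the fibre of $a$ over $\top$, we obtain an adjunction
$$\Delta\colon\mathcal V\rightleftarrows\mathcal V^\sharp:\Gamma,\qquad\Delta\dashv\Gamma.$$
Note that $\Delta1$ is terminal.

**Proposition 4.3.** *The category $\mathcal V^\sharp$ is extensive.*

*Proof.* It has coproducts by Lemma 4.2(3). The coproduct of $I$ copies of the terminal object is $\Delta\underline I=(\underline I+1,d)$. Its injections $\theta_i\colon2\to\underline I+1$ send $\top$ to $i$ and $\bot$ to $*$.

Consider a morphism $p\colon(A,a)\to\Delta\underline I$, and put $e_i=p_i\langle1_A,*\rangle$ for $i\in I$. By cases, $pe_i=\theta_ip_i$. On the other hand, if $px=\theta_iz$, then $p_ix=z=ax$, and so $e_ix=x$ by (4.2). Thus $e_i$ is an idempotent which fixes exactly those $x$ for which $px$ factors through the monomorphism $\theta_i$. It follows that $j_i\colon A_i\to A$ is the pullback of $\theta_i$ along $p$ if and only if there is a map $r_i$ of $\mathcal V$ with
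$$r_ij_i=1\quad\text{and}\quad j_ir_i=e_i.\tag{4.3}$$
We show that the coproduct functor $(\mathcal V^\sharp)^I\to\mathcal V^\sharp/\Delta\underline I$ and its right adjoint, which takes these pullbacks, are mutually inverse.

First, let $p$ be given, with pullbacks $j_i\colon(A_i,a_i)\to(A,a)$. We must show that the $j_i$ form a coproduct. Given morphisms $f_i\colon(A_i,a_i)\to(C,c)$, use (4.1) to define $f\colon A\to C$ by
$$f\equiv_{p_i}f_ir_i\quad(i\in I),\qquad f\equiv_{p_*}*.$$
Here $p_*$ is the complement $a'$ of $a$. We have $cf\equiv_{p_i}a_ir_i=ae_i\equiv_{p_i}a$ and $cf\equiv_{a'}\bot\equiv_{a'}a$, so $cf=a$ and $f$ is a morphism. Since $p_ij_i=a_i$, we have $fj_i\equiv_{a_i}f_i$, and hence $fj_i=f_i$ by Lemma 4.2(1). Any morphism $g$ with $gj_i=f_i$ satisfies $g\equiv_{p_i}ge_i=f_ir_i$, and satisfies $g\equiv_{a'}*$ by (4.2). So $g=f$.

Second, let objects $(A_i,a_i)$ be given. Put $W=\sum_iA_i+1$ and $w=[a_i,\bot]$. Their coproduct $A$ in $\mathcal V^\sharp$ is obtained by splitting $e=w\langle1,*\rangle$; write $q\colon W\to A$ for the retraction and $j_i$ for the injections. We must verify (4.3) for the induced map $p$, which has $pj_k=\theta_ka_k$.

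Let $\rho_i\colon W\to A_i$ be the identity on $A_i$ and $*$ on all other summands. By (4.2) we have $\rho_ie=\rho_i$, so $\rho_i=r_iq$ for some $r_i$, and $r_ij_i=1$. Also $e_ij_i=a_i\langle j_i,*\rangle=j_i$, while $e_ij_k=*$ for $k\neq i$, and $e_i*=*$. So $e_iq=j_i\rho_i=j_ir_iq$, and therefore $e_i=j_ir_i$. ∎

The next lemma says that $\Delta$ and $\Gamma$ fail to be inverse only on account of supports. The idea of its proof is that an element of $X$ can serve as a default value for a partial map into $X$.

**Lemma 4.4.** *The functor $\Delta$ preserves finite products, and both $\Delta$ and $\Gamma$ commute with $\sigma$. The unit $\eta$ and counit $\varepsilon$ induce isomorphisms*
$$X\cong\Gamma\Delta X\times\sigma X\qquad\text{and}\qquad\Delta\Gamma E\cong E\times\sigma\Delta\Gamma E.\tag{4.4}$$

*Proof.* For $E=(A,a)$, the product $E\times\Delta Z$ is the subobject of $A\times(Z+1)$ consisting of those $(x,y)$ with $ax=dy$. Suppose that $h\colon\Delta Y\to E\times\Delta Z$ is a morphism, and that $k\colon A\times(Z+1)\to Y+1$ is a map of $\mathcal V$ with $kh=1$ and
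$$hk(x,y)\equiv_{ax\wedge dy}(x,y),\qquad hk(x,y)\equiv_{(dy)'}(*,*).\tag{4.5}$$
On the subobject where $ax=dy$, these relations and (4.2) show that $hk$ is the identity. So $h$ is invertible. We apply this twice.

For products, take $E=\Delta X$ and $Y=X\times Z$, and let $h$ be the comparison map. Define $k(\iota x,\iota z)=\iota(x,z)$, and let $k$ be $*$ on the other three summands. Then $kh=1$, and (4.5) holds by cases. So $\Delta$ preserves finite products, and hence subobjects of $1$. It preserves regular epimorphisms, being a left adjoint. The functor $\Gamma$ preserves finite limits, and preserves regular epimorphisms by Lemma 4.2(2). Thus both commute with $\sigma$.

Next take $Z=\Gamma E\subseteq A$ and $Y=Z\times Z$, with $h\iota(x,z)=(x,\iota z)$. Define
$$k(x,\iota z)=\iota\big((ax)\langle x,z\rangle,\,z\big),\qquad k(x,*)=*.$$
This is well defined, since $(ax)\langle x,z\rangle$ lies over $(ax)\langle ax,\top\rangle=\top$. Again $kh=1$, and (4.5) holds by cases on $y$. Since $\Delta$ preserves products, this shows that $\varepsilon_E\times1_{\Delta\Gamma E}$ is invertible.

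Similarly, define $k\colon(X+1)\times X\to X\times X$ by $k(\iota x,z)=(x,z)$ and $k(*,z)=(z,z)$. Then $k(\iota\times1)=1$, and $(\iota\times1)k(y,z)\equiv_{dy}(y,z)$ by cases. Restricting to $\Gamma\Delta X\times X$, where $dy=\top$, shows that $\eta_X\times1_X$ is invertible.

Finally, for any $f\colon X\to Y$ in a regular category, $f\times1_X$ is the pullback of $X\to Y\times\sigma X$ along the regular epimorphism $Y\times X\to Y\times\sigma X$. So if $f\times1_X$ is invertible, then $X\cong Y\times\sigma X$. This gives (4.4). ∎

### 4.3. The classification

**Theorem 4.5.** *The functor $X\mapsto(\sigma X,\Delta X)$ is an equivalence from $\mathcal V$ to the collapse of the regular extensive category $\mathcal V^\sharp$ along $\Delta\colon\mathcal O(\mathcal V)\to\mathcal O(\mathcal V^\sharp)$.*

*Proof.* The functor takes values in the collapse by Lemma 4.4. It is full and faithful because, by (4.4),
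$$\mathcal V(X,Y)\cong\mathcal V(X,\Gamma\Delta Y)\times\mathcal V(X,\sigma Y)\cong\mathcal V^\sharp(\Delta X,\Delta Y)\times\mathcal V(\sigma X,\sigma Y).$$
Now let $\sigma E=\Delta U$ with $U\in\mathcal O(\mathcal V)$. Then $\sigma\Gamma E=\Gamma\Delta U\geqslant U$, so $X=\Gamma E\times U$ has support $U$. Moreover,
$$\Delta X\cong\Delta\Gamma E\times\Delta U\cong E\times\Delta\sigma\Gamma E\times\Delta U\cong E\times\Delta U\cong E.$$
So the functor is essentially surjective. ∎

Since exactness was not assumed, this applies also to cartesian closed quasivarieties. With exactness we obtain our first main result.

**Theorem 4.6.** *For a category $\mathcal V$, the following are equivalent:*

1. *$\mathcal V$ is locally presentable, exact and cartesian closed;*
2. *$\mathcal V$ is exact, has a strong generator, and has small coproducts over which binary products distribute;*
3. *$\mathcal V$ is equivalent to a collapse $\mathcal E_\varphi$ of a Grothendieck topos.*

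*In (3), we necessarily have $\mathcal E\simeq\mathcal V^\sharp$ and $L\cong\mathcal O(\mathcal V)$, with both $\pi$ and $\varphi$ given by $\Delta$.*

*Proof.* The implication (1) ⇒ (2) is clear, and (3) ⇒ (1) is Proposition 3.2.

Assume (2). By Lemma 4.2 and Proposition 4.3, $\mathcal V^\sharp$ is exact and extensive. As $G$ runs through a strong generator of $\mathcal V$, the maps $G\to2$ form a strong generator of $\mathcal V/2$, and their reflections form one of $\mathcal V^\sharp$. So $\mathcal V^\sharp$ is a Grothendieck topos.

A subobject of $1$ in $\mathcal V$ is determined by the generators which map to it, so $\mathcal O(\mathcal V)$ is small. Its joins are given by $\sigma(\sum_iU_i)$, and so it is a frame by distributivity. Since $\Delta$ preserves finite products, coproducts and supports, it restricts to a frame homomorphism. Now Theorem 4.5 gives (3).

For uniqueness, let $\mathcal V=\mathcal E_\varphi$, so that $\mathcal O(\mathcal V)\cong L$. An object over $2=(1,1+1)$ has the form $(u,A_\top+A_\bot)$, and its fibre over $\bot$ is $R(u,A_\bot)$. By (3.1), this is terminal exactly when $u=1$ and $A_\bot\cong1$. By extensivity of $\mathcal E$, the functor sending $X$ to $(1,X+1)\to2$ is therefore an equivalence $\mathcal E\simeq\mathcal V^\sharp$. It identifies $\pi$ with $\Delta$, and $\varphi$ is the restriction of $\pi$ to subobjects of $1$. ∎

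## 5. Many-sorted varieties and matched pairs

Every cartesian closed many-sorted variety satisfies Theorem 4.6(2), and so is a collapse. We now determine which collapses arise, and all the ways of presenting them as varieties. In a Grothendieck topos, coproducts and summands of projectives are projective; for summands this follows from extensivity.

**Proposition 5.1.** *Objects $F_s=(u_s,P_s)$, for $s\in S$, present a collapse $\mathcal E_\varphi$ of a Grothendieck topos as an $S$-sorted variety if and only if each $P_s$ is projective and, for every $u\in L$:*

- *(a) $u=\bigvee\{u_s:u_s\leqslant u\}$;*
- *(b) every $X\in\mathcal E$ with $\sigma X\leqslant\varphi u$ is a quotient of a coproduct of summands of those $P_s$ with $u_s\leqslant u$.*

*The algebra $(u,X)$ then has $\mathcal E(P_s,X)$ as its set of elements of sort $s$ when $u_s\leqslant u$, and has no such elements otherwise.*

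*Proof.* By Proposition 3.2(2), $F_s$ is projective if and only if $P_s$ is. Suppose that the $F_s$ form a strong generator, and that $\sigma X\leqslant\varphi u$. Write $(u,X+\varphi u)$ as a regular quotient of a coproduct of $F_s$'s. The first component gives (a). Pulling back the second along $X\to X+\varphi u$ gives (b).

Conversely, assume (a) and (b), and let $(u,X)\in\mathcal E_\varphi$. If $u_s\leqslant u$, then $P_s\to\varphi u$ lifts through the epimorphism $X\to\varphi u$. So $F_s$ maps to $(u,X)$, and every map to $X$ from a summand of $P_s$ extends to a map $F_s\to(u,X)$. By (a) and (b), the copairing of all maps $F_s\to(u,X)$ is a regular epimorphism. ∎

Call an object of a Grothendieck topos *basic* if it is projective and its summands generate. A basic object is well-supported. One exists exactly when the topos has enough projectives, for we may then take the coproduct of a generating set of projectives.

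**Proposition 5.2.** *Let $P$ be basic in a non-degenerate Grothendieck topos $\mathcal E$. Then $\mathcal E\simeq[B_{\mathcal J}|M]\text{-Shv}$ for a matched pair with $B=\mathcal E(P,2)$ and $M=\mathcal E(P,P)$. Writing $P_b$ for the summand classified by $b\in B$, we have:*

- *$P_{m^*b}=m^{-1}(P_b)$;*
- *$m\equiv_bn$ exactly when $m$ and $n$ agree on $P_b$;*
- *$\mathcal J_b$ consists of the decompositions of $P_b$ as a coproduct of non-zero objects.*

*Every Grothendieck matched pair arises in this way.*

*Proof.* By Proposition 5.1, $(1,P)$ presents $\mathcal E_{\mathrm{tv}}$ as a single-sorted variety, which is non-degenerate and cartesian closed. By (G1) it is $[B_{\mathcal J}|M]\text{-Set}$ for the pair described. By (G2) and the uniqueness in Theorem 4.6, $\mathcal E\simeq[B_{\mathcal J}|M]\text{-Shv}$. Conversely, given a matched pair, (G2) and Proposition 5.1 show that the free algebra on one generator is basic in its topos of sheaves, and (G1) recovers the pair. ∎

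For the finitary case we need the following lemma.

**Lemma 5.3.** *A projective $Q$ in a Grothendieck topos is finitely presentable if and only if it is not an infinite coproduct of non-zero objects.*

*Proof.* If $Q=\sum_iQ_i$ is finitely presentable, then $1_Q$ factors through a finite subcoproduct, and so all other $Q_i$ are zero.

Conversely, assume the condition. Any map $Q\to\sum_iX_i$ then factors through a finite subcoproduct. By projectivity, every epimorphic family into $Q$ therefore has a finite epimorphic subfamily. A map from $Q$ to a filtered colimit of objects $X_i$ lifts to $\sum_iX_i$, and hence to a single $X_j$. If two maps $Q\to X_i$ agree in the colimit, then the equalisers of the composites $Q\rightrightarrows X_i\to X_j$ form a directed family of subobjects with union $Q$. So one of them is $Q$. ∎

Call $[B_{\mathcal J}|M]$ *locally finitary* if there is $\{b_i\}\in\mathcal J$ such that each $\mathcal J_{b_i}$ contains only finite partitions. The locale of objects of its classifying category is then a disjoint union of Stone spaces. A frame is *algebraic* if each of its elements is a join of compact ones.

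**Theorem 5.4.** *A category is equivalent to a cartesian closed many-sorted variety if and only if it is equivalent to a collapse $\mathcal E_\varphi$ in which $\mathcal E$ is either degenerate or of the form $[B_{\mathcal J}|M]\text{-Shv}$. Such a collapse is equivalent to:*

1. *a single-sorted variety if and only if $|L|\leqslant2$;*
2. *a finitary many-sorted variety if and only if $L$ is algebraic, $\varphi$ preserves compact elements, and $\mathcal E$ is degenerate or is the topos of sheaves on a locally finitary matched pair.*

*Proof.* A cartesian closed variety is a collapse $\mathcal E_\varphi$ by Theorem 4.6. By Proposition 5.1(b) with $u=1$, the object $\sum_sP_s$ is basic, and Proposition 5.2 applies unless $\mathcal E$ is degenerate. Conversely, let $P$ be basic in $\mathcal E$. The objects
$$F_u=\big(u,\textstyle\sum\{P_b:\sigma P_b\leqslant\varphi u\}\big)\qquad(u\in L)$$
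satisfy Proposition 5.1, and so present $\mathcal E_\varphi$ as an $L$-sorted variety.

(1) If there is a single sort $s$, then condition (a) gives $L=\{0,u_s\}$. If $|L|\leqslant2$, the single object $(1,P)$ satisfies Proposition 5.1.

(2) Suppose each $F_s$ is finitely presentable. Testing against directed joins in $\mathcal O(\mathcal E_\varphi)\cong L$ shows that $u_s$ is compact. By (a), $L$ is algebraic, and its compact elements are the finite joins of the $u_s$.

If $P_s=\sum_iQ_i$, then $(1,P_s+1)$ is the directed colimit of the objects $(1,Q_{i_1}+\dots+Q_{i_n}+1)$. The evident map from $F_s$ factors through one of these, so almost all $Q_i$ are zero. Hence $P_s$ is finitely presentable, and so its support $\varphi u_s$ is compact. Thus $\varphi$ preserves compact elements. If $\mathcal E$ is non-degenerate, the basic object $\sum_sP_s$ gives a locally finitary pair.

Conversely, assume the stated conditions. By Lemma 5.3, $\mathcal E$ has a generating set $\mathcal G$ of finitely presentable projectives, namely the summands of the $P_{b_i}$. Consider all objects $(k,Q)$ of $\mathcal E_\varphi$ with $k$ compact and $Q$ a finite coproduct of members of $\mathcal G$. These are finitely presentable in $L\times\mathcal E$, and hence in $\mathcal E_\varphi$. Every compact $k$ occurs, since $\varphi k$ is compact and is a join of supports of members of $\mathcal G$. This gives (a).

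If $G\in\mathcal G$ has $\sigma G\leqslant\varphi u$, then $\sigma G\leqslant\varphi k$ for some compact $k\leqslant u$, because $\sigma G$ is compact. Choosing $(k,Q)$ in our family, we see that $(k,G+Q)$ is in the family too. This gives (b). ∎

By [G2, Theorem 3.11], the matched pair here may equally be replaced by a Grothendieck Boolean restriction monoid. By (G2), $\varphi$ is a homomorphism from $L$ to the frame of open sieves of the classifying category.

## 6. When is a many-sorted variety a topos?

We first answer the question for all collapses. Recall that a category is *balanced* if every map which is both monic and epic is invertible. Put $\nu=\varphi_*(0)$. We call $\varphi$ a *closed quotient* if it is surjective and $\varphi_*\varphi u=u\vee\nu$ for all $u\in L$.

**Theorem 6.1.** *Let $\mathcal V=\mathcal E_\varphi$ be a collapse of a Grothendieck topos.*

1. *$\mathcal V$ is balanced if and only if $\varphi$ is injective.*
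2. *Jointly epimorphic families in $\mathcal V$ are pullback-stable if and only if $\varphi$ is surjective.*
3. *$\mathcal V$ is locally cartesian closed if and only if $\varphi$ is a closed quotient.*
4. *$\mathcal V$ is a topos if and only if $\varphi$ is invertible.*

*Proof.* (1) If $\varphi$ is injective, then it reflects order, so $\pi$ is full and faithful. Then $\mathcal V$ is balanced by Proposition 3.2(2). Otherwise there are $u<v$ with $\varphi u=\varphi v$, and $(u,\varphi u)\to(v,\varphi v)$ is monic and epic but not invertible.

(2) If $\varphi$ is surjective, then $\varphi\varphi_*=1$. By (3.1), the pullback of $(u,X)\to(v,Y)\leftarrow(w,Z)$ is then
$$(t,\,X\times_YZ)\quad\text{where}\quad t=u\wedge w\wedge\varphi_*\sigma(X\times_YZ).\tag{6.1}$$
So $\pi$ preserves pullbacks, and stability is inherited from $\mathcal E$.

Conversely, let $U\in\mathcal O(\mathcal E)$, and pull back $\top,\bot\colon1\to2$ along $(1,U+1)\to(1,1+1)$. We obtain $(\varphi_*U,\varphi\varphi_*U)$ and $(1,1)$. These are jointly epimorphic only if $\varphi\varphi_*U=U$.

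(3) Suppose $\mathcal V$ is locally cartesian closed, so that coproducts are pullback-stable. The preceding paragraph shows that $\varphi$ is surjective. Given $u\in L$, put $v=\varphi_*\varphi u$, so that $u,\nu\leqslant v$ and $\varphi v=\varphi u$. Pull back the coproduct
$$(u,\varphi u)\to(1,\varphi u+1)\leftarrow(1,1)$$
along the map $(v,\varphi u)\to(1,\varphi u+1)$ given by the first injection. By (6.1) we obtain $(u,\varphi u)$ and $(\nu,0)$. Hence $v=u\vee\nu$.

Conversely, let $\varphi$ be a closed quotient. We show that (6.1) preserves colimits in $(u,X)\in\mathcal V/(v,Y)$. This is clear for its second component. For the first, both
$$t\wedge\nu=u\wedge w\wedge\nu\qquad\text{and}\qquad\varphi t=\sigma(X\times_YZ)$$
send colimits to joins. The map $t\mapsto(t\wedge\nu,\varphi t)$ preserves joins. It is injective, since $\varphi t$ determines $t\vee\nu$ and $L$ is distributive. So $t$ also sends colimits to joins. Each pullback functor is thus a cocontinuous functor between locally presentable categories, and so has a right adjoint.

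(4) If $\varphi$ is invertible, then $\pi$ is an equivalence. Conversely, a topos is balanced and locally cartesian closed, so (1) and (3) apply. ∎

We now translate this into syntax. In a cartesian closed $S$-sorted variety, each $b$ in the Boolean algebra $B_s=\mathcal V(F_s,2)$ gives a binary operation $b(x,y)$ on sort $s$, namely $b\langle\iota_1,\iota_2\rangle\colon F_s\to F_s+F_s$. A unary operation $m$ from sort $s$ to sort $t$ is a map $F_t\to F_s$, and we put $m^*b=b\circ m\in B_t$. Consider the following conditions.

**(T1)** If an operation $q$ satisfies $q(\vec x,y)=q(\vec x,z)$ identically, then $q(\vec x,y)=r(\vec x)$ for some operation $r$.

**(T2)** For each $s\in S$ and $b\in B_s$, there are unary operations $m_i$ defined on sort $s$, each with $m_i^*b=1$, and an operation $q$, such that
$$b(x,y)=q\big((m_ix)_{i\in I},\,y\big).$$

**Theorem 6.2.** *Let $\mathcal V\simeq\mathcal E_\varphi$ be a cartesian closed many-sorted variety. Then (T1) holds if and only if $\varphi$ is injective, and (T2) holds if and only if $\varphi$ is surjective. Hence $\mathcal V$ is a topos if and only if it satisfies (T1) and (T2).*

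*Proof.* Write $F_s=(u_s,P_s)$, and write $P_{s,b}$ for the summand of $P_s$ classified by $b\in B_s$.

Suppose $\varphi$ is injective. An operation $q$ as in (T1) gives a map $P_s\to X+P_t$ which equalises the two evident maps to $X+P_t+P_t$. Their equaliser in $\mathcal E$ is $X$, so $q$ factors through $X$. Since $\pi$ is full and faithful, it does so in $\mathcal V$.

Suppose instead that $u<v$ and $\varphi u=\varphi v$. Choose $s$ with $u_s\leqslant v$ and $u_s\not\leqslant u$, and form the free algebra $(u,X)=\sum_{u_t\leqslant u}F_t$. Since $\sigma P_s\leqslant\sigma X$, projectivity gives a map $P_s\to X$. The composite $P_s\to X\to X+P_s$ is an operation $q\colon F_s\to(u,X)+F_s$ which is independent of its last variable. But there is no map $F_s\to(u,X)$, so (T1) fails.

Now suppose $\varphi$ is surjective, and let $b\in B_s$. We can write $\sigma P_{s,b}=\varphi u$ with $u\leqslant u_s$. Choose a regular epimorphism $\sum_iF_{t_i}\to(u,P_{s,b})$. The composites $m_i\colon F_{t_i}\to(u,P_{s,b})\to F_s$ satisfy $m_i^*b=1$. As $P_{s,b}$ is projective, the epimorphism has a section $k$ in $\mathcal E$. The sum of $k$ and the inclusion of $P_{s,b'}$ is a map
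$$q\colon P_s=P_{s,b}+P_{s,b'}\to\textstyle\sum_iP_{t_i}+P_s.$$
It underlies an operation $F_s\to\sum_iF_{t_i}+F_s$, and $([m_i]+1)\circ q=b\langle\iota_1,\iota_2\rangle$. This is (T2).

Conversely, assume (T2). Each $m_i$ maps $P_{t_i}$ into $P_{s,b}$. The equation in (T2) shows that $q$ maps $P_{s,b}$ into $\sum_iP_{t_i}$. So $\sigma P_{s,b}=\varphi(\bigvee_iu_{t_i})$. Since the $P_{s,b}$ generate $\mathcal E$, every element of $\mathcal O(\mathcal E)$ is a join of such supports, and $\varphi$ is surjective. ∎

**Remark 6.3.** For a non-degenerate single-sorted variety, $L=\{0,1\}$ and $\varphi$ is automatically injective. Surjectivity says that there are only two open sieves, which is minimality. If $b\neq0$, the family in (T2) cannot be empty, so some $m$ has $m^*b=1$. Conversely, such an $m$ makes $P_b$ well-supported, so that if one exists for every $b\neq0$, then $\varphi$ is surjective. We thus recover [G2, Theorem 4.7], which is itself a simplification of the criterion in [J1].

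## 7. Étendues and groupoids

A Grothendieck topos $\mathcal E$ is an *étendue* if it has a well-supported object $X$ for which $\mathcal E/X$ is localic, that is, generated by the subobjects of $X$. This is equivalent to the definition by étale localic groupoids used in [G2]; see [J3, §C5.2].

We treat étendues and groupoids together. Let $\mathcal M$ be either the class of monomorphisms or the class of coproduct injections. In both cases $\mathcal M$ contains the coproduct injections and is closed under composition and pullback. Consequently
$$gf\in\mathcal M\text{ and }g\text{ monic}\implies f\in\mathcal M.\tag{7.1}$$
Say that $f\colon Q\to Y$ is *piecewise in $\mathcal M$* if there is a decomposition $Q=\sum_iQ_i$ with each $f|_{Q_i}\in\mathcal M$.

**Proposition 7.1.** *Let $P$ be basic in a Grothendieck topos $\mathcal E$. The following are equivalent:*

1. *for some well-supported $X$, the maps in $\mathcal M$ with codomain $X$ generate $\mathcal E/X$;*
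2. *every map between projectives of $\mathcal E$ is piecewise in $\mathcal M$;*
3. *every endomorphism of $P$ is piecewise in $\mathcal M$.*

*Proof.* Assume (1). We first show that any $g\colon Q\to X$ with $Q$ projective is piecewise in $\mathcal M$. Choose an epimorphic family $h_i\colon U_i\to Q$ with $gh_i\in\mathcal M$; each $h_i$ is then monic. A section of $\sum_iU_i\to Q$ gives a decomposition $Q=\sum_iQ_i$ whose injections factor as $h_ik_i$. By (7.1) we have $k_i\in\mathcal M$, and so $g|_{Q_i}=gh_ik_i\in\mathcal M$.

Now let $f\colon Q\to Q'$ be a map between projectives. As $X$ is well-supported, there is some $g\colon Q'\to X$. Take decompositions $Q'=\sum_jQ'_j$ for $g$ and $Q=\sum_iQ_i$ for $gf$, as just constructed, and put $Q_{ij}=Q_i\cap f^{-1}Q'_j$. The composite of $f\colon Q_{ij}\to Q'_j$ with the monomorphism $g|_{Q'_j}$ lies in $\mathcal M$. By (7.1), so does $f|_{Q_{ij}}$. This proves (2), which trivially implies (3).

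Finally, assume (3) and take $X=P$. The maps $P_b\to P$ generate $\mathcal E/P$. Each of them extends to an endomorphism of $P$, by the inclusion on $P_{b'}$, and so is a coproduct in $\mathcal E/P$ of maps in $\mathcal M$. This gives (1). ∎

**Theorem 7.2.** *Let $[B_{\mathcal J}|M]$ be a Grothendieck matched pair, with topos of sheaves $\mathcal E$.*

1. *$\mathcal E$ is an étendue if and only if every map between projectives of $\mathcal E$ is piecewise monic. This holds if and only if each $m\in M$ admits a partition in $\mathcal J$ every member $b$ of which satisfies*
$$c\leqslant n^*b\wedge p^*b\ \text{ and }\ nm\equiv_cpm\implies n\equiv_cp\qquad(n,p\in M,\ c\in B).\tag{7.2}$$
2. *The classifying category is a groupoid if and only if every map between projectives of $\mathcal E$ is piecewise a coproduct injection.*

*Proof.* Let $P$ be as in Proposition 5.2.

(1) By Proposition 7.1, it suffices to show that (7.2) holds exactly when $m|_{P_b}$ is monic. Monicity can be tested on pairs of maps $P_c\rightrightarrows P_b$, since the $P_c$ generate. Such pairs are precisely the restrictions of pairs $n,p\in M$ with $c\leqslant n^*b\wedge p^*b$. The two restrictions are equal when $n\equiv_cp$, and are identified by $m$ when $nm\equiv_cpm$.

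(2) Suppose $b\leqslant m^*c$, $mn\equiv_b1$ and $nm\equiv_c1$. Then $m$ and $n$ restrict to mutually inverse maps between $P_b$ and $P_{c\wedge n^*b}$, so $m|_{P_b}$ is a coproduct injection. Conversely, if $m$ maps $P_b$ isomorphically onto some $P_c$, then any extension $n\in M$ of the inverse satisfies these three conditions. So (G3) says exactly that each $m\in M$ is piecewise a coproduct injection, and Proposition 7.1 applies. ∎

The conditions on projectives involve only $\mathcal E\simeq\mathcal V^\sharp$. They are therefore invariant under equivalence of varieties, and make sense for any number of sorts. In particular, if two matched pairs have equivalent varieties and one classifying category is a groupoid, then so is the other.

**Remark 7.3.** The Boolean restriction monoid of [G2, Proposition 3.4] has elements $m|_b$, with $n|_c\,m|_b=(nm)|_{c\wedge n^*b}$ and $(m|_b)^+=1|_b$. So (7.2) says that $s=m|_b$ is a *partial monomorphism*, meaning that $xs=ys$ implies $xs^+=ys^+$. Since (7.2) is inherited by smaller $b$, the topos is an étendue exactly when every element is an admissible join of partial monomorphisms. The groupoid criterion of [G2] is the same statement with partial isomorphisms.

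In the finitary case there is also a topological form of the criterion. We use the classifying topological category of [G2, Definition 3.6]. Its arrows are germs $(\mathcal U,m)$ at ultrafilters $\mathcal U$ of $B$, and its basic open sets of arrows are $\{(\mathcal U,m):b\in\mathcal U\}$.

**Corollary 7.4.** *For a finitary matched pair $[B|M]$, the topos of sheaves is an étendue if and only if each arrow of the classifying category has an open neighbourhood $N$ such that $u\circ f=v\circ g$ with $u,v\in N$ implies $f=g$.*

*Proof.* For the basic open set determined by $b$ and $m$, the condition reads as follows: if an ultrafilter $\mathcal U$ contains $n^*b\wedge p^*b$, and $nm$ and $pm$ have the same germ at $\mathcal U$, then so do $n$ and $p$. This follows from (7.2) on choosing $c\in\mathcal U$ small enough. It implies (7.2) by compactness of the clopen set $c$.

For fixed $m$, the elements $b$ satisfying (7.2) form a down-set. By compactness, they cover the Stone space exactly when they include a finite partition. ∎

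## 8. Examples

### 8.1. Lenses

The models of (1.1) have a well-known description by "constant complements" [JRW]. Write $x\sim y$ if $y=p(v,x)$ for some $v$. The axioms make $\sim$ an equivalence relation. If $C=X/{\sim}$, then $x\mapsto(gx,[x])$ is a bijection $X\cong V\times C$, with inverse $(v,[x])\mapsto p(v,x)$. Homomorphisms correspond to pairs of functions $V\to V'$ and $C\to C'$. Every pair of sets $(V,C)$ arises, subject only to $C$ being empty when $V$ is.

So the variety of lenses is the collapse of $\mathrm{Set}\times\mathrm{Set}$ along the inclusion of the chain $(0,0)<(1,0)<(1,1)$. It is cartesian closed and balanced, but is not locally cartesian closed, and so is not a topos. Having three subobjects of $1$, it is not a two-valued collapse either.

Two subvarieties are collapses of $\mathrm{Set}$ along homomorphisms from the chain $0<e<1$.

- The axiom $p(v,x)=p(v,y)$ forces $|C|\leqslant1$, and gives the collapse with $\varphi(e)=1$. Its topos is two-valued and both Boolean algebras $B_s$ are $\{0,1\}$, so the minimality condition of [G2] holds. Nonetheless, the variety is neither balanced nor locally cartesian closed.
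- The axiom $v=w$ on sort $V$ forces $|V|\leqslant1$, and gives the collapse with $\varphi(e)=0$. This is a closed quotient, so the variety is locally cartesian closed without being a topos.

In the other direction, $\mathrm{Set}\times\mathrm{Set}$ is a two-sorted variety and a topos, but has four subobjects of $1$. So minimality is not necessary either.

### 8.2. A cancellative category which does not give an étendue

When $B=\{0,1\}$, condition (7.2) says that $M$ is right cancellative, which accounts for the example of $\mathbb N$-sets in [G2, Remark 5.4]. One might expect that, in general, it is enough for every arrow of the classifying category to be monic. This is false even when that category is a poset.

Let $K=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$, and form a Stone space $T$ by adjoining isolated points $\alpha$ and $\omega$. Order $T$ by $\alpha<x<\omega$ for $x\in K$, with the points of $K$ incomparable. Let $B$ be the algebra of clopen sets, and let $M$ be the monoid of continuous maps $m\colon T\to T$ with $x\leqslant m(x)$ for all $x$. With $m^*b=m^{-1}(b)$, and with $m\equiv_bn$ meaning agreement on $b$, this is a finitary matched pair.

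Since $m^{-1}(\omega)$ is clopen, each $m$ is either the identity or constant at $\omega$ near any given point of $K$. So the germ of $m$ at any point of $T$ is determined by its value there, and the classifying category is the poset $T$.

Let $m$ be constant at $\omega$. Any clopen $b$ containing $\infty$ contains distinct points $x,y\in K$. Let $n$ and $p$ send $\alpha$ to $x$ and to $y$ respectively, and fix all other points. For $c=\{\alpha\}$ we have $c\leqslant n^*b\wedge p^*b$ and $nm=pm$, but $n\not\equiv_cp$. So (7.2) fails for some member of every partition, and the topos of sheaves is not an étendue.

## References

[AR] J. Adámek and J. Rosický, *Locally presentable and accessible categories*, Cambridge University Press, 1994.

[B] G. M. Bergman, Actions of Boolean rings on sets, *Algebra Universalis* 28 (1991).

[CLW] A. Carboni, S. Lack and R. F. C. Walters, Introduction to extensive and distributive categories, *J. Pure Appl. Algebra* 84 (1993).

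[CPR] A. Carboni, M. C. Pedicchio and J. Rosický, Syntactic characterizations of various classes of locally presentable categories, *J. Pure Appl. Algebra* 161 (2001).

[CG] J. R. B. Cockett and R. Garner, Generalising the étale groupoid–complete pseudogroup correspondence, *Adv. Math.* 392 (2021).

[CL1] J. R. B. Cockett and S. Lack, The extensive completion of a distributive category, *Theory Appl. Categ.* 8 (2001), 541–554.

[CL2] J. R. B. Cockett and S. Lack, Restriction categories III: colimits, partial limits, and extensivity, arXiv:math/0610500.

[G1] R. Garner, Cartesian closed varieties I: the classification theorem, arXiv:2302.04402.

[G2] R. Garner, Cartesian closed varieties II: links to algebra and self-similarity, arXiv:2302.04403.

[GRW] R. Garner, A. Renata and N. Wu, Stone duality for monads, arXiv:2603.25710.

[JRW] M. Johnson, R. Rosebrugh and R. J. Wood, Algebras and update strategies, *J. Universal Computer Science* 16 (2010).

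[J1] P. T. Johnstone, When is a variety a topos?, *Algebra Universalis* 21 (1985).

[J2] P. T. Johnstone, Collapsed toposes and cartesian closed varieties, *J. Algebra* 129 (1990).

[J3] P. T. Johnstone, *Sketches of an elephant: a topos theory compendium*, Oxford University Press, 2002.

[KM] A. Kock and I. Moerdijk, Presentations of étendues, *Cahiers Topologie Géom. Différentielle Catég.* 32 (1991), 145–164.

[Ku] G. Kudryavtseva, Relating ample and biample topological categories with Boolean restriction and range semigroups, arXiv:2410.22181.

[L] M. V. Lawson, Finitary Cartesian closed varieties and semigroup actions, arXiv:2602.19904.

[R] J. Rosický, Cartesian closed exact completions, *J. Pure Appl. Algebra* 142 (1999).

[V] E. M. Vitale, On the characterization of monadic categories over SET, *Cahiers Topologie Géom. Différentielle Catég.* 35 (1994).
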